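\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\newcommand{\sdp}{\bar{\varepsilon}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{How to Play Unique Games on Expanders with One Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short, self-contained proof of the theorem of Makarychev and
Makarychev~\cite{MM} on Unique Games with an expanding constraint graph.

Let $G$ be a regular graph with edge expansion $h_G$ and spectral gap $\lambda_G$.
If a unique game on $G$ is $(1-\varepsilon)$-satisfiable and
$\varepsilon\le\lambda_G/50$, then a $1-50\varepsilon/h_G$ fraction of its
constraints can be satisfied in deterministic polynomial time. The assignment is read
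off from a single ball centered at one of the SDP vectors. The analysis needs neither
of the two results imported by the original proof: the normalization lemma
of~\cite{CMM} and the earthmover bound of~\cite{AKK}.

Background on the problem can be found in~\cite{Kho02,Tre,AKK}.
\end{abstract}

\section{Preliminaries: Unique Games, Expansion and the SDP}

\subsection{Unique Games and Expansion}

\begin{definition}[Unique Games]
An instance consists of a graph $G=(V,E)$, a set of states $[k]=\set{1,\dots,k}$, and
a permutation $\pi_{vw}$ of $[k]$ for each edge $(v,w)$. An assignment $x\in[k]^V$
satisfies the edge $(v,w)$ if $x_w=\pi_{vw}(x_v)$, and violates it otherwise. The
instance is $(1-\varepsilon)$-satisfiable if some assignment violates at most
$\varepsilon|E|$ edges.
\end{definition}

Throughout, $G$ is connected and $d$-regular, with at least two vertices. Write
$\delta(Y)$ for the set of edges with exactly one endpoint in $Y$. We normalize the
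\emph{edge expansion} as in~\cite{MM}:
$$h_G=\min_{0<|Y|\le|V|/2}\ \frac{|\delta(Y)|/|E|}{|Y|/|V|}.$$
Taking $Y$ to be a single vertex shows that $h_G\le2$.

The \emph{spectral gap} $\lambda_G$ is the second smallest eigenvalue of $L_G=I-A/d$,
where $A$ is the adjacency matrix. We use it only through the Poincar\'e inequality:
for any vectors $\set{z_v}_{v\in V}$,
\begin{equation}\label{eq:poincare}
\lambda_G\cdot\Exp_{u,v\in V}\|z_u-z_v\|^2\ \le\ \Exp_{(v,w)\in E}\|z_v-z_w\|^2 .
\end{equation}
Here $u,v$ on the left are independent uniform vertices, and $(v,w)$ on the right is a
uniform edge. It is enough to check~(\ref{eq:poincare}) for one coordinate
$z\in\mathbb{R}^V$, shifted to have mean zero. The two sides are then
$2\lambda_G\|z\|^2/|V|$ and $2\iprod{z}{L_Gz}/|V|$, so the inequality is the
variational characterization of $\lambda_G$.

\subsection{The Result of Makarychev and Makarychev}

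Arora, Khot, Kolla, Steurer, Tulsiani, and Vishnoi~\cite{AKK} gave a polynomial time
algorithm that violates an
$O\bigl((\varepsilon/\lambda_G)\log(\lambda_G/\varepsilon)\bigr)$ fraction of the
edges of a $(1-\varepsilon)$-satisfiable instance. Makarychev and
Makarychev~\cite{MM} reduced this fraction to $C\varepsilon/h_G$ whenever
$\varepsilon\le c\lambda_G$, for absolute constants $c,C>0$. We reprove their theorem,
with $c=1/50$ and $C=50$, as Theorem~\ref{thm:main}. Later
work~\cite{AIMS,Kol,BRS,BBKSS} treats other classes of graphs with different
guarantees. We know of no earlier proof of the $\varepsilon/h_G$ bound that is simpler
than the one in~\cite{MM}.

That proof starts from two substantial results. One, from~\cite{AKK}, says that the SDP
vectors of two typical vertices are close in earthmover distance. The other, due to
Chlamtac, Makarychev, and Makarychev~\cite{CMM}, maps the SDP vectors to unit vectors
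while preserving the $\ell_2^2$ triangle inequalities. The rounding uses two random
thresholds, one for lengths and one for normalized distances. Its analysis keeps track
of partial matchings between the states of all pairs of vertices.

We use one threshold, applied to the SDP vectors themselves. The probability that a
vertex receives a state then has an exact formula, and a two-line computation bounds
it from below by an inner product to which~(\ref{eq:poincare}) applies
(Lemma~\ref{lem:tensor}). This replaces the earthmover bound. A single estimate
(Lemma~\ref{lem:broken}) covers both the edges leaving the assigned set and the
violated edges inside it.

Several ingredients are borrowed. Propagating from a random state of one vertex to
nearby vectors appears in Trevisan~\cite{Tre} and in~\cite{AKK,MM}. Cutting a metric
by a ball of random radius is a standard technique. The vectors $F_u$ below, and the
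idea of applying the spectral gap to them, come from~\cite{AKK}, where a high tensor
power is used in place of our third power. Sums of tensor powers also appear in the
integrality gap constructions~\cite{KV,RS}. The last step, in which edge expansion
shows that a large assigned set is almost all of $V$, is from~\cite{MM}. Our
contribution is the one-threshold rounding rule and its direct analysis.

\subsection{Semidefinite Relaxation}

We work with the usual relaxation, which has a vector $v_p$ for each vertex $v$ and
state $p$. For an edge $(v,w)$, put
$$\varepsilon_{vw}=\frac12\sum_{p=1}^k\|v_p-w_{\pi_{vw}(p)}\|^2 .$$
The program minimizes $\sdp=\Exp_{(v,w)\in E}\,\varepsilon_{vw}$ under the following
constraints, for all $u,v,w\in V$ and $i,j,p,q\in[k]$:
\begin{gather}
\iprod{u_i}{u_j}=0\quad(i\ne j),\qquad \|u_1\|^2+\dots+\|u_k\|^2=1,\label{sdp:orth}\\
\iprod{u_i}{v_p}\ge0,\label{sdp:pos}\\
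\|u_i-w_q\|^2\le\|u_i-v_p\|^2+\|v_p-w_q\|^2.\label{sdp:tri}
\end{gather}
All of these constraints are present in the relaxation of~\cite{MM}. An assignment $x$
gives a feasible one-dimensional solution, in which $v_p$ is the indicator of $x_v=p$
and $\varepsilon_{vw}$ is the indicator that $(v,w)$ is violated. So the optimum is at
most $\varepsilon$ for a $(1-\varepsilon)$-satisfiable instance. As usual, the Gram
matrix of a feasible solution within any inverse polynomial additive error of the
optimum can be computed in polynomial time.

\section{Algorithm}

We state the rounding procedure in randomized form. The final algorithm tries all of
its outcomes.

\bigskip
\noindent\begin{minipage}{\textwidth}
\hrule height 0.8pt
\medskip
\textbf{Rounding Algorithm}
\begin{enumerate}
\item[] \textbf{Input:} a feasible SDP solution of value $\sdp$.
\item Choose a uniformly random vertex $u$, and then a state $i$ with probability
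$\|u_i\|^2$.
\item Choose a radius $r$ uniformly from $[0,\|u_i\|^2/2]$.
\item For each vertex $v$, let
$$S_v=\set{p\in[k]:\ \|v_p-u_i\|^2<r}.$$
If $S_v=\set{p}$, set $x_v=p$. Otherwise set $x_v=1$.
\end{enumerate}
\hrule height 0.8pt
\end{minipage}
\bigskip

Let $X=\set{v:S_v\ne\varnothing}$. The probability of a state $i$ is twice the length
of its range of radii. Hence, for every state $i$ and every interval
$J\subseteq[0,\|u_i\|^2/2]$,
\begin{equation}\label{eq:density}
\Pr(i\text{ is chosen and }r\in J\mid u)=2|J|.
\end{equation}

\begin{lemma}\label{lem:one}
Each set $S_v$ has at most one element.
\end{lemma}
\begin{proof}
If $p\ne q$, then $v_p$ and $v_q$ are orthogonal, so
$$\|v_p-u_i\|^2+\|v_q-u_i\|^2=\|u_i\|^2+\|v_p+v_q-u_i\|^2\ge2r.$$
The two terms on the left cannot both be less than $r$.
\end{proof}

Next we show that $X$ is large on average. Let $\hat u_i=u_i/\|u_i\|$, with
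$\hat u_i=0$ if $u_i=0$, and associate with each vertex $u$ the vector
$$F_u=\sum_{i=1}^k\|u_i\|\;\hat u_i\otimes\hat u_i\otimes\hat u_i .$$
By~(\ref{sdp:orth}), it is a unit vector.

\begin{lemma}\label{lem:tensor}
\emph{(a)} For every edge $(u,v)$, we have $\iprod{F_u}{F_v}\ge1-3\varepsilon_{uv}$.

\noindent\emph{(b)} For all vertices $u$ and $v$, we have
$\Pr(v\in X\mid u)\ge4\iprod{F_u}{F_v}-3$.
\end{lemma}
\begin{proof}
Write $a_i=\|u_i\|$, $b_p=\|v_p\|$ and $\rho_{ip}=\iprod{\hat u_i}{\hat v_p}$. Then
$\sum_ia_i^2=\sum_pb_p^2=1$ by~(\ref{sdp:orth}), $\rho_{ip}\in[0,1]$
by~(\ref{sdp:pos}), and
$$\iprod{u_i}{v_p}=a_ib_p\rho_{ip},\qquad
\iprod{F_u}{F_v}=\sum_{i,p}a_ib_p\rho_{ip}^3 .$$

(a) Let $\pi=\pi_{uv}$. Keep only the terms with $p=\pi(i)$, and use
$\rho^3-(3\rho-2)=(1-\rho)^2(\rho+2)\ge0$:
$$\iprod{F_u}{F_v}\ \ge\ 3\sum_i\iprod{u_i}{v_{\pi(i)}}-2\sum_ia_ib_{\pi(i)}.$$
The first sum equals $1-\varepsilon_{uv}$. The second is at most $1$ by
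Cauchy--Schwarz.

(b) The events $p\in S_v$, for $p\in[k]$, are disjoint by Lemma~\ref{lem:one}.
So~(\ref{eq:density}) gives
$$\Pr(v\in X\mid u)=\sum_{i,p}\max\bigl(\|u_i\|^2-2\|u_i-v_p\|^2,\ 0\bigr).$$
Since $\max(t,0)\ge\rho_{ip}^2\,t$ for every real $t$,
\begin{align*}
\Pr(v\in X\mid u)
&\ge\sum_{i,p}\rho_{ip}^2\bigl(4a_ib_p\rho_{ip}-a_i^2-2b_p^2\bigr)\\
&=4\iprod{F_u}{F_v}-\sum_ia_i^2\sum_p\rho_{ip}^2-2\sum_pb_p^2\sum_i\rho_{ip}^2
\ \ge\ 4\iprod{F_u}{F_v}-3.
\end{align*}
The last step is Bessel's inequality. The nonzero vectors $\hat v_p$ are orthonormal,
so $\sum_p\rho_{ip}^2\le1$ for each $i$. In the same way, $\sum_i\rho_{ip}^2\le1$ for
each $p$.
\end{proof}

Applying part (b), then~(\ref{eq:poincare}) to the unit vectors $F_v$, and then
part (a), we get
\begin{equation}\label{eq:size}
\Exp\,\frac{|V\setminus X|}{|V|}
\ \le\ 4\,\Exp_{u,v\in V}\bigl[1-\iprod{F_u}{F_v}\bigr]
\ \le\ \frac{4}{\lambda_G}\,\Exp_{(v,w)\in E}\bigl[1-\iprod{F_v}{F_w}\bigr]
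\ \le\ \frac{12\,\sdp}{\lambda_G}.
\end{equation}

We turn to the edges. Call an edge $(v,w)$ \emph{broken} if $S_w\ne\pi_{vw}(S_v)$.

\begin{lemma}\label{lem:broken}
An edge $(v,w)$ is broken with probability at most $8\varepsilon_{vw}$.
\end{lemma}
\begin{proof}
Condition on $u$. Fix a state $p$, and let $q=\pi_{vw}(p)$. At most one state $i$
satisfies $\|u_i-v_p\|^2<\|u_i\|^2/2$, because for $i\ne j$
constraints~(\ref{sdp:tri}) and~(\ref{sdp:orth}) give
$$\|u_i-v_p\|^2+\|u_j-v_p\|^2\ge\|u_i-u_j\|^2=\|u_i\|^2+\|u_j\|^2.$$
To have $p\in S_v$ and $q\notin S_w$, the algorithm must choose this state $i$ and a
radius with
$$\|u_i-v_p\|^2<r\le\|u_i-w_q\|^2 .$$
By~(\ref{sdp:tri}), these radii form an interval of length at most $\|v_p-w_q\|^2$.
So by~(\ref{eq:density}), the event has probability at most $2\|v_p-w_q\|^2$. By
symmetry, the same bound holds for the event that $q\in S_w$ and $p\notin S_v$. If the
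edge is broken, one of these two events occurs for some $p$. The total probability is
at most $4\sum_p\|v_p-w_{\pi_{vw}(p)}\|^2=8\varepsilon_{vw}$.
\end{proof}

\begin{theorem}[Makarychev and Makarychev~\cite{MM}]\label{thm:main}
Consider a $(1-\varepsilon)$-satisfiable instance of Unique Games on a connected
regular graph $G$, with $\varepsilon\le\lambda_G/50$. An assignment satisfying at
least a
$$1-\frac{50\,\varepsilon}{h_G}$$
fraction of the edges can be found deterministically, in time polynomial in $k$ and
the size of $G$.
\end{theorem}
\begin{proof}
First look for an assignment satisfying all edges, by trying each state of one vertex
and propagating it along a spanning tree. If there is none, then
$\varepsilon\ge1/|E|$. Solving the SDP with additive error $1/(24|E|)$ then gives a
solution of value
$$\sdp\le\frac{25}{24}\,\varepsilon\le\frac{\lambda_G}{48}.$$
The rounding algorithm has at most $k|V|$ possible centers $u_i$, and at most $k|V|+1$
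distinct balls around each. We try them all and return the best assignment. It remains
to show that some outcome is good.

Let $y=|V\setminus X|/|V|$, and let $\beta$ be the fraction of broken edges.
By~(\ref{eq:size}), $\Exp\,y\le1/4$, so Markov's inequality gives
$\Pr(y\le1/2)\ge1/2$. By Lemma~\ref{lem:broken}, $\Exp\,\beta\le8\sdp$, and hence
$\Exp[\beta\mid y\le1/2]\le16\sdp$. Fix an outcome with $y\le1/2$ and
$\beta\le16\sdp$.

By Lemma~\ref{lem:one}, an edge that is not broken either has both endpoints in $X$
and is satisfied, or has both endpoints outside $X$. In particular, every edge of
$\delta(V\setminus X)$ is broken. Since $y\le1/2$, the definition of $h_G$ gives
$y\le\beta/h_G$. As $G$ is regular, at most a $y$ fraction of the edges have both
endpoints outside $X$. Using $h_G\le2$, we conclude that the fraction of violated
edges is at most
$$\beta+y\ \le\ \frac{3\beta}{h_G}\ \le\ \frac{48\,\sdp}{h_G}
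\ \le\ \frac{50\,\varepsilon}{h_G}.$$
\end{proof}

\end{document}
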